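\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1:} }{\hfill$\blacksquare$\medskip}
\newcommand{\br}{\mathrm{br}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\expec}{\mathbb{E}}

\title{A Short Proof That the Kesten-Stigum Bound\\
Is Tight for Roughly Symmetric Binary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes, Mossel and Roch proved that the Kesten-Stigum bound is the
reconstruction threshold on the $b$-ary tree for binary channels of small
asymmetry. We derive their theorem from Taylor's formula and Jensen's
inequality, applied to a Hellinger divergence whose exponents are matched to
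the stationary distribution. The proof covers the critical point, both signs
of the second eigenvalue, and all channels with stationary probabilities in
$(1/3,2/3)$.
\end{abstract}

\section{Introduction}

Consider the binary channel
\begin{equation}\label{eq:channel}
M=\frac12\begin{pmatrix}
1+\theta-\delta & 1-\theta+\delta\\
1-\theta-\delta & 1+\theta+\delta
\end{pmatrix},
\end{equation}
whose second eigenvalue is $\theta$ and whose asymmetry is $\delta$. A sign
placed at the root of the $b$-ary tree $T_b$ is passed down every edge through
an independent copy of $M$. Do the signs on a distant level still say anything
about the root? They do if $b\theta^2>1$ \cite{KS}. Borgs, Chayes, Mossel and
Roch \cite{BCMR} showed that they do not if $b\theta^2\le1$ and $|\delta|$ is
small.

We prove this by following a single number up the tree, namely the affinity
\[
\sum_\sigma \mu_+(\sigma)^{2-3\pi_+}\,\mu_-(\sigma)^{2-3\pi_-}.
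\]
Here $\mu_\pm$ are the laws of the leaves given the root, and $\pi$ is the
stationary distribution of $M$. The affinity is multiplicative over subtrees.
With these particular exponents, its distance from $1$ is multiplied by at most
$\theta^2$ along an edge. The theorem follows at once from these two facts.

\subsection{Definitions and Main Result}

Let $T$ be an infinite, locally finite tree with root $\rho$. Write $|x|$ for
the distance from $\rho$ to $x$, and $L_n=\{x:|x|=n\}$. Each edge $e=(x,y)$,
with $y$ a child of $x$, carries a stochastic matrix $M^e$ indexed by
$\{+,-\}$. Given $\sigma(x)=i$, the children $y$ of $x$ take their states
independently, with $\sigma(y)=j$ having probability $M^{(x,y)}_{ij}$. Let
$\mu^n_\pm$ be the law of $(\sigma(x))_{x\in L_n}$ given $\sigma(\rho)=\pm$,
and let $D_V(\mu,\nu)=\frac12\sum_\omega|\mu(\omega)-\nu(\omega)|$.

\begin{definition}[Solvability]
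Reconstruction is \emph{solvable} if
$\liminf_{n\to\infty} D_V(\mu^n_+,\mu^n_-)>0$.
\end{definition}

\begin{theorem}[Main Result]\label{thm:main}
Let $b\ge2$, and put the channel \eqref{eq:channel} on every edge of $T_b$.
If $b\theta^2\le1$ and $|\delta|<(1-\theta)/3$, then reconstruction is not
solvable.
\end{theorem}

Since $b\theta^2\le 1$ forces $(1-\theta)/3\ge(1-2^{-1/2})/3>0.09$, the
conclusion holds whenever $|\delta|\le\delta_0=0.09$. This gives Theorem~1 of
\cite{BCMR} with one $\delta_0$ for all $b$. The value obtained there for $b=2$
is about $0.016$.

\subsection{Previous Results}

The threshold for $\delta=0$ is due to Bleher, Ruiz and Zagrebnov \cite{BRZ},
and on general trees to Evans, Kenyon, Peres and Schulman \cite{EKPS}. Mossel
\cite{Mos} showed that strongly asymmetric channels allow reconstruction below
the Kesten-Stigum bound. Liu and Ning \cite{LN} showed that the bound is not
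tight when $\pi_+\pi_-<1/6$, and that it is tight when $\pi_+\pi_->1/6$ and $b$
is large in terms of $\pi$. Our hypothesis is equivalent to $\pi_+\pi_->2/9$.
It is more restrictive than theirs, but it allows every $b$.

The proof in \cite{BCMR} studies the second moment of a weighted magnetization.
That quantity behaves perfectly along an edge, and the difficulty lies in
merging subtrees. There one has to expand the rational Bayes recursion, compute
conditional moments, and control the error terms over the possible values of
two moment ratios. None of these steps is needed here. Merging is an identity,
and the edge inequality is a pointwise statement about two numbers.

The plan of combining a product rule with a contraction along edges is well
established; see the account in \cite{Gu}, which points to the choice of the
information measure as the unclear step. Formentin and K\"ulske \cite{FK}
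follow this plan with a symmetrized entropy, and Gu and Polyanskiy \cite{GP}
with mutual information. Their criteria for general channels involve a constant
defined by a variational problem. Closest to our argument is that of Jain,
Koehler, Liu and Mossel \cite[Section~2.1]{JKLM} for $\delta=0$. They work
directly with $\mu^n_\pm$ and show that the symmetrized Kullback-Leibler
divergence contracts by $\theta^2$ under symmetric mixing.

Affinities and their product rule are classical \cite{Kak,Che}. For $\delta=0$
our divergence is the usual squared Hellinger distance, and we claim no novelty
in that case. Bounds on information by percolation probabilities, in the spirit
of Theorem~\ref{thm:general} below, appear in \cite{AB,PW}. What we add is the
choice of exponents \eqref{eq:exponents} and the resulting
Lemma~\ref{lem:edge}, which we have not found in the literature. The proofs
below do not rely on any of the cited results.

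\section{Preliminaries and General Result}

For $\theta<1$, the stationary distribution of \eqref{eq:channel} is
\[
\pi_\pm=\frac12\mp\frac{\delta}{2(1-\theta)}.
\]
So $|\delta|<(1-\theta)/3$ means exactly that $1/3<\pi_+<2/3$. Fix such a $\pi$
from now on, and set
\begin{equation}\label{eq:exponents}
\alpha=2-3\pi_+,\qquad \beta=2-3\pi_-.
\end{equation}
Then $\alpha,\beta>0$ and $\alpha+\beta=1$.

\subsection{General Trees}

As in \cite{BCMR}, the channel may vary from edge to edge, provided that
$\pi M^e=\pi$ for all $e$. Let $\theta(e)=M^e_{++}-M^e_{-+}$ be its second
eigenvalue, and let $\eta(x)$ be the product of $\theta(e)^2$ along the path
from $\rho$ to $x$. A \emph{cutset} is a finite set of vertices that meets
every infinite self-avoiding path from $\rho$. The weighted form of Lyons'
branching number \cite{Lyo} is
\[
\br(T,\theta)=\inf\Big\{\lambda>0:\
\inf_{\text{cutsets }S}\ \sum_{x\in S}\eta(x)\lambda^{-|x|}=0\Big\}.
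\]

\begin{theorem}[General Trees]\label{thm:general}
Suppose that $1/3<\pi_+<2/3$ and that $\pi M^e=\pi$ for all $e$. Declare each
edge $e$ open with probability $\theta(e)^2$, independently, and let $p_n$ be
the probability that an open path joins $\rho$ to $L_n$. Then
\[
D_V(\mu^n_+,\mu^n_-)^2\le\frac{p_n}{2\alpha\beta}.
\]
In particular, reconstruction is not solvable if
\begin{equation}\label{eq:cutset}
\inf_{\text{cutsets }S}\ \sum_{x\in S}\eta(x)=0,
\end{equation}
and \eqref{eq:cutset} holds whenever $\br(T,\theta)<1$.
\end{theorem}

Theorem~2 in the arXiv version of \cite{BCMR} is stated for
$\br(T,\theta)\le1$, but its proof uses \eqref{eq:cutset}. The distinction
matters: Appendix~\ref{app} gives a tree with $\br(T,\theta)\le 1$ on which
reconstruction is solvable, even for $\delta=0$. Theorem~\ref{thm:general}
recovers the result under \eqref{eq:cutset}, and it does not require
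$|\theta(e)|$ to stay away from $1$.

\subsection{The Divergence}

For a column vector $v=(v_+,v_-)\in[0,\infty)^2$, define
\[
m(v)=\pi_+v_++\pi_-v_-,\qquad
g(v)=v_+^{\pi_+}v_-^{\pi_-},\qquad
\phi(v)=\alpha v_++\beta v_--v_+^\alpha v_-^\beta .
\]
By the inequality of arithmetic and geometric means, $g\le m$ and $\phi\ge0$.
For a pair $\nu=(\nu_+,\nu_-)$ of probability distributions on a finite set,
define
\[
H(\nu)=\sum_\omega\phi(\nu(\omega))
=1-\sum_\omega\nu_+(\omega)^\alpha\,\nu_-(\omega)^\beta\ \in[0,1].
\]

\begin{lemma}[Taylor's Formula]\label{lem:taylor}
For $v\in(0,\infty)^2$, let $v_r=(1-r)\,m(v)\one+rv$, where $\one=(1,1)$. Then
\begin{equation}\label{eq:taylor}
\phi(v)=\alpha\beta\,m(v)^2\,(v_+-v_-)^2\int_0^1\frac{1-r}{g(v_r)^3}\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Write $v_r=(s,t)$, so that $s$ and $t$ are affine functions of $r$, and put
$f(r)=\phi(v_r)$. Both $\phi$ and its gradient vanish on the diagonal, so
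$f(0)=f'(0)=0$. Since $\alpha+\beta=1$,
\[
f''(r)=\alpha\beta\,s^{\alpha-2}\,t^{\beta-2}\,(s't-st')^2 .
\]
The expression $s't-st'$ has derivative zero, and at $r=0$ it equals
$m(v)(v_+-v_-)$. By \eqref{eq:exponents},
$s^{\alpha-2}t^{\beta-2}=g(v_r)^{-3}$. Now use
$f(1)=\int_0^1(1-r)f''(r)\,dr$.
\end{proof}

This computation explains \eqref{eq:exponents}. The exponents $\alpha-2$ and
$\beta-2$ always add up to $-3$, and we have chosen them proportional to $\pi$.

\begin{lemma}[Total Variation]\label{lem:tv}
We have $D_V(\nu_+,\nu_-)^2\le H(\nu)/(2\alpha\beta)$.
\end{lemma}

\begin{proof}
Since $g(v_r)\le m(v_r)=m(v)$, formula \eqref{eq:taylor} gives
$|v_+-v_-|\le\sqrt{2m(v)\phi(v)/(\alpha\beta)}$. By continuity this holds on
all of $[0,\infty)^2$. Sum over $v=\nu(\omega)$ and apply Cauchy-Schwarz, using
$\sum_\omega m(\nu(\omega))=1$.
\end{proof}

\section{Tree Operations}

Suppose that $\nu_\pm$ are the laws of an observation given the state of a
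vertex. Given instead the state $i$ of its parent, the law is
$(M\nu)_i=\sum_jM_{ij}\nu_j$, where $M$ is the channel between the two.

\begin{lemma}[Adding an Edge]\label{lem:edge}
If $M$ is stochastic, $\pi M=\pi$ and $\theta=M_{++}-M_{-+}$, then
\[
H(M\nu)\le\theta^2H(\nu).
\]
\end{lemma}

\begin{proof}
It is enough to show that $\phi(Mv)\le\theta^2\phi(v)$, and by continuity we
may take $v\in(0,\infty)^2$. We compare \eqref{eq:taylor} for $Mv$ and for $v$.
From $\pi M=\pi$ and $M\one=\one$ we get
\[
m(Mv)=m(v),\qquad (Mv)_+-(Mv)_-=\theta\,(v_+-v_-),\qquad (Mv)_r=Mv_r .
\]
So the factor in front of the integral is multiplied by $\theta^2$. The
integral does not increase, because Jensen's inequality and stationarity give,
for every $w\in(0,\infty)^2$,
\[
\log g(Mw)=\sum_i\pi_i\log\sum_jM_{ij}w_j
\ \ge\ \sum_{i,j}\pi_iM_{ij}\log w_j=\log g(w).
\]
\end{proof}

Fix $n$. For $|x|\le n$, let $\nu^x_\pm$ be the law of the states of the
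descendants of $x$ in $L_n$, given $\sigma(x)=\pm$. Put $H_x=H(\nu^x)$. Thus
$\nu^\rho_\pm=\mu^n_\pm$, and $H_x=1$ for $x\in L_n$.

\begin{proposition}[Merging Subtrees]\label{prop:merge}
For $|x|<n$,
\begin{equation}\label{eq:recursion}
H_x\le1-\prod_{y\text{ child of }x}\big(1-\theta(x,y)^2H_y\big).
\end{equation}
\end{proposition}

\begin{proof}
By the Markov property, $\nu^x_i$ is the product of the measures
$(M^{(x,y)}\nu^y)_i$ over the children $y$. The sum
$\sum_\omega\nu_+(\omega)^\alpha\nu_-(\omega)^\beta$ factors for product
measures, so
\[
1-H_x=\prod_y\big(1-H(M^{(x,y)}\nu^y)\big).
\]
By Lemma~\ref{lem:edge}, each factor is at least $1-\theta(x,y)^2H_y\ge0$.
\end{proof}

\section{Roughly Symmetric Channels on Regular Trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h_n=H(\mu^n_+,\mu^n_-)$. Every subtree of $T_b$ is a copy of $T_b$, so
\eqref{eq:recursion} and $b\theta^2\le1$ give
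\[
h_{n+1}\le1-(1-\theta^2h_n)^b\le1-\Big(1-\frac{h_n}{b}\Big)^b
\le h_n-\frac{h_n^2}{4}.
\]
The last step is Bernoulli's inequality $(1-h/b)^{b/2}\ge1-h/2$, valid for
$b\ge2$. Hence $h_n$ decreases to a limit $h\ge 0$ with $h\le h-h^2/4$, that is,
to $0$. By Lemma~\ref{lem:tv}, $D_V(\mu^n_+,\mu^n_-)\to0$.
\end{proof}

\section{Roughly Symmetric Channels on General Trees}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $q_x$ be the probability that an open path leads down from $x$ to $L_n$.
Then $q_x=1$ on $L_n$, and by independence
\[
q_x=1-\prod_{y\text{ child of }x}\big(1-\theta(x,y)^2q_y\big),\qquad |x|<n.
\]
The right side is nondecreasing in each $q_y\in[0,1]$. So \eqref{eq:recursion}
and induction from level $n$ upward give $H_x\le q_x$. In particular
$H_\rho\le p_n$, and Lemma~\ref{lem:tv} yields the stated bound.

As $T$ is locally finite, $p_n$ decreases to the probability that there is an
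infinite open path from $\rho$. Such a path meets every cutset $S$, so
$\lim_n p_n\le\sum_{x\in S}\eta(x)$. Thus \eqref{eq:cutset} implies $p_n\to0$.
Finally, if $\br(T,\theta)<1$, then
$\inf_S\sum_{x\in S}\eta(x)\lambda^{-|x|}=0$ for some $\lambda<1$. This implies
\eqref{eq:cutset}, since $\lambda^{-|x|}\ge1$.
\end{proof}

\appendix
\section{The Boundary Case on General Trees}\label{app}

This appendix is not used in the proofs above. It shows that $\br(T,\theta)<1$
cannot be replaced by $\br(T,\theta)\le1$ in Theorem~\ref{thm:general}. The
argument is the standard second moment method, as in \cite{EKPS}.

\begin{lemma}[A Solvable Critical Tree]
Take $\delta=0$ and $\theta=2^{-1/2}$ on every edge. Let a vertex on level $k$
have eight children if $k\in\{1,2,4,8,\dots\}$, and two children otherwise.
Then $\br(T,\theta)\le1$ and reconstruction is solvable.
\end{lemma}

\begin{proof}
Put $a_n=\theta^{2n}|L_n|$. Then $a_0=1$, and
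$a_n=4^{\lceil\log_2n\rceil}\in[n^2,4n^2]$ for $n\ge1$. For every $\lambda>1$
we have $a_n\lambda^{-n}\to0$, so the cutsets $L_n$ show that
$\br(T,\theta)\le1$.

Let $Z=\theta^{-n}|L_n|^{-1}\sum_{x\in L_n}\sigma(x)$, and write $\expec^\pm$
for expectation under $\mu^n_\pm$. Then $\expec^\pm Z=\pm1$. If the last common
ancestor of $x,y\in L_n$ is on level $k$, then
$\expec^\pm[\sigma(x)\sigma(y)]=\theta^{2(n-k)}$. Such pairs make up a fraction
at most $1/|L_k|$ of all ordered pairs. Hence
$\expec^\pm Z^2\le\sum_{k=0}^n1/a_k\le3$. By Cauchy-Schwarz,
\[
4=\Big(\sum_\sigma Z\,(\mu^n_+-\mu^n_-)\Big)^2
\le\sum_\sigma Z^2(\mu^n_++\mu^n_-)\,\sum_\sigma|\mu^n_+-\mu^n_-|
\le12\,D_V(\mu^n_+,\mu^n_-).
\]
So $D_V(\mu^n_+,\mu^n_-)\ge1/3$ for every $n$.
\end{proof}

\end{document}
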